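# Certifying spacetime curvature and nonlocality with one distributed-clock observable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangled clocks at three elevations have been proposed as a probe of quantum interference in curved spacetime. We show that a centrifuge in flat spacetime reproduces the predicted statistics exactly, and we construct an observable without this ambiguity. Three atomic nodes on a straight horizontal line share a GHZ state, receive one echo pulse at a random time, and are measured locally. Quantum theory on Earth's curved spacetime predicts an ideal score of 1. For suitable parameters, we prove that the score is at most $1/\sqrt2$ for every motion in flat spacetime that obeys coarse bounds on acceleration and alignment. No assumption on rigidity, rotation or speed is needed. The same limit holds in any spacetime for models without genuine tripartite nonlocality. The state gathers its phase at the highest rate possible for its atom number and elevation range. With four atoms and 10 km between nodes, it gives a 0.89 Hz signal from 7.8 m of elevation, compared with 0.018 Hz from 2 km in the vertical proposal.

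## I. Introduction

Experiments on quantum systems in gravitational fields are still largely explained by a Newtonian potential. This is true even when tidal forces are resolved across a single wave function [1]. Time dilation offers a way past this limit, because a clock in a superposition of places evolves through a superposition of proper times [2]. Entanglement can replace the spatial superposition, which allows much larger separations [3,4].

Covey, Pikovski and Borregaard extended this idea to curvature [5]. They share one clock among three nodes, spaced vertically by $d$, through a W state. Two lines of the interference spectrum are then split by $2\omega_c g d^2/(Rc^2)$. Here $\omega_c$ is the clock frequency, $g$ the surface gravity and $R$ the radius of Earth. Gündoğan, Pisaturo and Rätzel recently obtained the same second difference of redshifts with photons stored in a vertical array of memories [6]. In a different setting, Đorđević, Gočanin and Gočanin showed that curvature can raise a Bell parameter above its calibrated flat value for freely falling particles in two spacetime dimensions [7].

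The aim of Ref. [5] is a single observable that requires both curvature and quantum interference. Its line splitting does exclude uniform acceleration. However, rotation also makes clock rates depend quadratically on position [8,9], and irregular motion can change them further. These proposals therefore identify curvature only when the motion of the network is already known.

Here we construct one inequality whose violation excludes both flat spacetime with unknown motion and all models without genuine tripartite nonlocality. The mechanism is a sign. In flat spacetime, motion can only slow the outer two of three aligned clocks, on average, relative to the middle one. Earth's curvature does the same along a vertical line, but does the opposite along a horizontal line.

Several ingredients are known. At leading order, the sign can be read from the clock formulas of Ref. [9], and it is related to the concavity of proper time studied in Ref. [10]. Our state is the protected state for sensing quadratic fields of Refs. [11,12], and our Bell expression is Svetlichny's [13]. The main new result is the bound in Eq. (18), which limits the Bell score over all admissible motions in flat spacetime and all initial states.

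## II. The network and outline of the protocol

Node 2 lies between nodes 1 and 3 and defines the network time by radar. Suppose light leaves node 2 at its proper time $\tau_-$, is reflected at node $j$, and returns at $\tau_+$. The reflection is assigned the time $t=(\tau_++\tau_-)/2$ and the distance $r_j=c(\tau_+-\tau_-)/2>0$. With $\tau_j$ the proper time of node $j$, we define

$$
\nu_j=\frac{d\tau_j}{dt},\qquad \kappa=\nu_1+\nu_3-2 . \tag{1}
$$

Since $\nu_2=1$, the quantity $\kappa$ is the second difference of the clock rates.

We assume that all nodes share an optical phase $\phi(t)$, up to constant offsets. An ideal two-way stabilized link [14] provides this when the laser frequency is steady over one round trip. The function $\phi$ need not be known.

We use two pieces of information about the motion. First, the world lines are twice continuously differentiable, with proper accelerations at most $\alpha$. Second, node 2 stays near the midpoint. Let $\mathbf n_j$ be the unit vector toward the direction from which the reflected light arrives, in the rest frame of node 2 at time $t$. We require

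$$
\min(r_1,r_3)\,|\mathbf n_1+\mathbf n_3|+|r_1-r_3|\le 2\epsilon ,\qquad
\eta\equiv\frac{\alpha r_{\max}}{c^2}\le10^{-3}, \tag{2}
$$

where $r_{\max}$ bounds both distances. These conditions must hold throughout a shot, including the flight of the signals. A displacement of node 2 by $\epsilon$, along or across the line, saturates the first of them. Our main example has $\alpha=10\ \mathrm{m/s^2}$, $\epsilon=1.5$ m and $\eta\approx10^{-12}$.

Each atom has clock levels $|{\downarrow}\rangle$ and $|{\uparrow}\rangle$, separated by $\hbar\omega_c$. The nodes hold $N$, $2N$ and $N$ atoms. We use two states, in which either the outer or the inner atoms are excited:

$$
|O\rangle=|{\uparrow}\rangle^{\otimes N}|{\downarrow}\rangle^{\otimes 2N}|{\uparrow}\rangle^{\otimes N},\qquad
|I\rangle=|{\downarrow}\rangle^{\otimes N}|{\uparrow}\rangle^{\otimes 2N}|{\downarrow}\rangle^{\otimes N}. \tag{3}
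$$

Writing $|O\rangle=|111\rangle$ and $|I\rangle=|000\rangle$ defines one logical qubit per node. Let $\kappa_0>0$ be the value of $\kappa$ predicted by general relativity, and set $\omega_0=N\omega_c\kappa_0$. A shot has three steps.

1. Prepare the Greenberger-Horne-Zeilinger (GHZ) state $(|O\rangle+|I\rangle)/\sqrt2$.
2. Evolve for a network time $T$. Apply a $\pi$ pulse to every atom at a common time $s$, drawn uniformly from $[0,T]$.
3. At each node, draw a uniform bit $x_j$ and measure $e^{i\varphi_j}|1\rangle\langle0|+\mathrm{h.c.}$, with outcome $o_j=\pm1$. A node found outside its logical space reports a fair coin toss.

The measurement angles are

$$
\varphi_1=\frac{\pi x_1}{2},\qquad \varphi_2=\frac{\pi x_2}{2}-\frac\pi4-\chi,\qquad \varphi_3=\frac{\pi x_3}{2},\qquad \chi=\omega_0(T-2s).
$$

The observable is the mean score

$$
S=\big\langle\,2\cos\theta_x\;o_1o_2o_3\,\big\rangle,\qquad \theta_x=\frac\pi2(x_1+x_2+x_3)-\frac\pi4 . \tag{4}
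$$

Each shot scores $\pm\sqrt2$, and no outcome is discarded.

The processors of Ref. [5] can run this sequence. Node 2 prepares a three-qubit GHZ state and teleports one qubit to each neighbour. Each node then spreads its qubit over its atoms with local gates. This uses two Bell pairs. The protocol of Ref. [5] uses six, because it also teleports the evolved state back.

## III. A signature of curvature that motion cannot imitate

We begin with the vertical arrangement. In flat spacetime, place three clocks on a spoke rotating at angular velocity $\Omega$, at radii $b+d$, $b$ and $b-d$. Their rates obey

$$
\nu_{1,3}^2=\frac{c^2-\Omega^2(b\pm d)^2}{c^2-\Omega^2b^2}=1-A(d^2\pm2bd),\qquad A=\frac{\Omega^2}{c^2-\Omega^2b^2}. \tag{5}
$$

Any positive rates with $\nu_1^2+\nu_3^2<2$ are obtained exactly by choosing

$$
A=\frac{2-\nu_1^2-\nu_3^2}{2d^2},\qquad b=\frac{\nu_3^2-\nu_1^2}{4Ad},\qquad \Omega^2=\frac{c^2A}{1+Ab^2}. \tag{6}
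$$

Static clocks outside a spherical mass $M$ have $\nu^2\propto1-2GM/(c^2r)$. This is strictly concave in $r$, so three equally spaced clocks on a vertical line always satisfy the condition.

For Earth, Eq. (6) gives $b\simeq R/2$ and $\Omega^2\simeq2g/R$, about one turn per hour. The acceleration $\Omega^2b\simeq g$ and its gradient $2g/R$ are reproduced as well. The probabilities calculated in Refs. [5,6] depend on spacetime only through the three rates. The centrifuge therefore reproduces all of them for a vertical array, with or without GHZ amplification. Excluding it requires separate information, such as a gyroscope reading.

We now determine what arbitrary motion can do. Let $\mathbf v_j$ be the velocity of node $j$ at network time $t$, in the rest frame of node 2 at that time. Let $\Gamma_j$ be its Lorentz factor. The total kinematic slowing of the outer clocks is

$$
D=\sum_{j=1,3}\left(1-\Gamma_j^{-1}\right)\ge0 .
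$$

*For any world lines in flat spacetime that obey the conditions of Sec. II,*

$$
|\kappa+D|\le\frac{2\alpha\epsilon}{c^2}+8\eta\sqrt D+25\eta^2, \tag{7}
$$

$$
|\dot D|\le4.02\,\frac{\alpha}{c}\sqrt D . \tag{8}
$$

To prove this, set $c=1$, fix $t$, and work in the inertial rest frame of node 2 at that time. During either round trip, the four-velocity $(\gamma,\mathbf u)$ of node 2 has rapidity at most $\eta$. Hence

$$
\gamma\le\cosh\eta,\qquad |\mathbf u|\le\sinh\eta,\qquad |\mathbf u|/\gamma\le\eta,\qquad |\dot{\mathbf u}|\le\alpha\cosh\eta .
$$

Subscripts $\pm$ denote values at $\tau_\pm$.

Consider one outer node and drop its index. The outgoing and returning light paths are null vectors $k_-=\ell_-(1,\mathbf n')$ and $k_+=\ell_+(1,-\mathbf n)$. Their sum is the displacement of node 2, so $|\ell_-\mathbf n'-\ell_+\mathbf n|\le\eta(\ell_-+\ell_+)$. In the decomposition

$$
\ell_-\mathbf n'-\ell_+\mathbf n=\tfrac12(\ell_-+\ell_+)(\mathbf n'-\mathbf n)+\tfrac12(\ell_--\ell_+)(\mathbf n'+\mathbf n),
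$$

the two terms are orthogonal. It follows that $|\mathbf n-\mathbf n'|\le2\eta$.

Differentiating $k_\pm^2=0$ along the outer world line gives

$$
\frac{d\tau_+}{d\tau_j}=\frac{\Gamma(1+\mathbf n\cdot\mathbf v)}{P_+},\qquad
\frac{d\tau_-}{d\tau_j}=\frac{\Gamma(1-\mathbf n'\cdot\mathbf v)}{P_-}.
$$

Here $P_+=\gamma_++\mathbf n\cdot\mathbf u_+$ and $P_-=\gamma_--\mathbf n'\cdot\mathbf u_-$ both lie in $[e^{-\eta},e^{\eta}]$. The average of the two derivatives is $1/\nu$, so we have the exact relation

$$
Y\equiv\frac1{\Gamma\nu}=\frac12\left(\frac1{P_+}+\frac1{P_-}\right)+\frac{\mathbf v}{2}\cdot\left(\frac{\mathbf n}{P_+}-\frac{\mathbf n'}{P_-}\right). \tag{9}
$$

Define $\lambda=\tfrac12\mathbf n\cdot(\mathbf u_+-\mathbf u_-)$, which obeys $|\lambda|\le\sinh\eta$. For $\eta\le10^{-3}$,

$$
\begin{aligned}
\left|\tfrac12(P_++P_-)-1-\lambda\right|&=\left|\tfrac12(\gamma_++\gamma_-)-1+\tfrac12(\mathbf n-\mathbf n')\cdot\mathbf u_-\right|\le1.51\eta^2,\\
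0\le P_\pm+P_\pm^{-1}-2&\le2\cosh\eta-2\le1.01\eta^2,\\
\left|\mathbf n/P_+-\mathbf n'/P_-\right|&\le2\eta+2(e^\eta-1)\le4.01\eta .
\end{aligned}
$$

Inserting these into Eq. (9), with $v=|\mathbf v|<1$, gives $|Y-1+\lambda|\le2.01\eta v+2.52\eta^2$. In particular, $|Y-1|\le3.02\eta$. The identity $Y^{-1}=2-Y+(Y-1)^2/Y$ then yields

$$
|\Gamma\nu-1-\lambda|\le2.01\eta v+12\eta^2 .
$$

We divide by $\Gamma$ and use $1-\Gamma^{-1}\le v$ to replace $\lambda/\Gamma$ by $\lambda$. For each outer node, this gives

$$
\left|\nu_j-\Gamma_j^{-1}-\lambda_j\right|\le4\eta v_j+12\eta^2 . \tag{10}
$$

The terms $\lambda_j=\frac12\int_{t-r_j}^{t+r_j}\mathbf n_j\cdot\dot{\mathbf u}\,d\tau$ nearly cancel. On the common part of the two intervals, their integrands add to $(\mathbf n_1+\mathbf n_3)\cdot\dot{\mathbf u}$. The remaining part has length $2|r_1-r_3|$. Thus

$$
|\lambda_1+\lambda_3|\le\alpha\cosh\eta\,\big[\min(r_1,r_3)|\mathbf n_1+\mathbf n_3|+|r_1-r_3|\big]\le2\alpha\epsilon+\eta^2 . \tag{11}
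$$

The last step uses the fact that the bracket is bounded by both $2\epsilon$ and $2r_{\max}$. Also, $1-\Gamma_j^{-1}\ge v_j^2/2$ implies $v_1+v_3\le2\sqrt D$. Summing Eq. (10) over the two nodes now proves Eq. (7).

For Eq. (8), write $\Gamma_j=\cosh\zeta_j$. The rapidity $\zeta_j$ is the distance between two four-velocities on the unit hyperboloid. Per unit network time, these move at speeds of at most $\alpha$ and $\alpha\nu_j$. Since $\nu_j\le1/Y\le1.01$, we have $|\dot\zeta_j|\le2.01\alpha$. The derivative of $1-1/\cosh\zeta$ is at most $\tanh\zeta=v$. Hence $|\dot D|\le2.01\alpha(v_1+v_3)\le4.02\alpha\sqrt D$, which completes the proof.

Because $8\eta\sqrt D-D\le16\eta^2$, Eq. (7) gives a one-sided limit on clock rates in flat spacetime:

$$
\kappa\le\frac{2\alpha\epsilon}{c^2}+41\eta^2 . \tag{12}
$$

The leading term is sharp. A uniformly accelerated network attains it when node 2 sits a distance $\epsilon$ below the line.

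Earth violates this limit. Consider a straight line inclined by an angle $\iota$ to the horizontal. To leading order, the second difference of the potential $-GM/r$ gives

$$
\kappa_0=\frac{gd^2}{Rc^2}\left(1-3\sin^2\iota\right). \tag{13}
$$

Above $\iota\approx35.3^\circ$ this is negative, and Eq. (6) supplies a flat imitation. Below that angle it is positive, and sufficiently good alignment excludes every admissible flat motion.

The horizontal line is the best direction. The level surface through node 2 curves away from it, leaving both outer nodes at a height $h$, with

$$
h=\frac{d^2}{2R},\qquad \kappa_0=\frac{2gh}{c^2}. \tag{14}
$$

At a real site, $gh$ is the mean geopotential of the outer nodes relative to node 2, which includes Earth's rotation. Apart from the negligible $\eta^2$ term, Eq. (12) is violated whenever $\alpha\epsilon<gh$.

## IV. Sensing at the quantum limit with GHZ states

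We next calculate the score. In the frame of the shared optical phase, an atom at node $j$ has the Hamiltonian $\hbar(\omega_c\nu_j-\dot\phi)|{\uparrow}\rangle\langle{\uparrow}|$. Both branches in Eq. (3) contain $2N$ excitations, so $\phi$ cancels. Relative to $|I\rangle$, the branch $|O\rangle$ acquires the factor $e^{-i\Theta(t)}$, where

$$
\Theta(t)=N\omega_c\int_0^t\kappa\,dt'=N\omega_c(\tau_1+\tau_3-2\tau_2).
$$

This is an interference between two proper-time histories of the same internal energy. It vanishes as $c\to\infty$, and any redshift linear in position drops out of it.

The echo pulse exchanges the two branches. For any initial density matrix $\rho$,

$$
\rho_{IO}(T)=e^{i[\Theta(T)-2\Theta(s)]}\,e^{-4NT/T_2}\,\rho_{OI}(0).
$$

We have included independent Markovian decay and dephasing with single-atom coherence time $T_2$. The damping factor arises because $|O\rangle\langle I|$ is a product of $4N$ raising and lowering operators, each of which decays at the rate $1/T_2$.

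The product of the three measured operators has eight terms, with phases $\pm\varphi_1\pm\varphi_2\pm\varphi_3$. We multiply by $2\cos\theta_x=e^{i\theta_x}+e^{-i\theta_x}$ and average over the settings. Every term with mixed signs contains a factor $\sum_{x_j}(-1)^{x_j}=0$. What remains is the operator $e^{-i\chi}|O\rangle\langle I|+\mathrm{h.c.}$, which has norm one. Averaging over $s$ gives

$$
S=\mathrm{Re}\left[\frac{V e^{-i\vartheta(T)}}{T}\int_0^Te^{2i\vartheta(s)}\,ds\right],\qquad \vartheta(t)=\omega_0t-\Theta(t). \tag{15}
$$

Here $V=2\rho_{OI}(0)e^{-4NT/T_2}$ satisfies $|V|\le1$.

On Earth $\vartheta=0$, so $S=\mathrm{Re}\,V$, which equals 1 for the ideal state. A constant error $\delta\omega$ in the predicted frequency multiplies $S$ by $\sin(\delta\omega T)/(\delta\omega T)$. At $\omega_0T=2.8$, a 10% error costs only 1.3% of the score.

No other state separates Earth from flat spacetime faster with the same resources. Consider any network of $N_{\rm tot}$ clock atoms at rest, whose elevations span a range $H$. Allow arbitrary ancillas, control and feedback. The laser frequency is not assumed known, so any atoms used to fix it count toward $N_{\rm tot}$. All rates lie within $gH/(2c^2)$ of their midrange $\bar\nu$.

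A test of curvature must at least reject the same network at rest in flat spacetime, with its laser frequency lowered by $\omega_c(\bar\nu-1)$. Up to a constant, the two Hamiltonians differ by

$$
\Delta=\hbar\omega_c\sum_k(\nu_k-\bar\nu)\left(|{\uparrow}\rangle\langle{\uparrow}|_k-\tfrac12\right),\qquad
\|\Delta\|\le\frac{N_{\rm tot}\hbar\omega_c\,gH}{4c^2}.
$$

We apply the standard argument for distinguishing Hamiltonians [15]. Purify the protocol, and let $\cos\mathcal A$ be the modulus of the overlap of its two possible states. Common operations preserve $\mathcal A$. The difference $\Delta$ gives $|d\cos\mathcal A/dt|\le\|\Delta\|\sin\mathcal A/\hbar$. Therefore

$$
\mathcal A\le\frac{N_{\rm tot}\,\omega_c\,gH\,T}{4c^2}. \tag{16}
$$

Our network has $N_{\rm tot}=4N$ and $H=h$, so the right side equals $\omega_0T/2$. Free evolution of our GHZ state attains this value for $\omega_0T\le\pi$, whatever the laser frequency.

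For comparison, a vertical array of total height $H$ has the splitting $\omega_cgH^2/(2Rc^2)$. At the same elevation range, our $N=1$ frequency is larger by the factor $4R/H$. The cost is a horizontal spacing $d=\sqrt{2RH}$. At equal spacing, the horizontal signal has half the magnitude of the vertical one.

## V. Testing nonlocality and curvature with one inequality

We now bound $S$ under two alternatives to quantum theory on curved spacetime.

The first is a model without genuine tripartite nonlocality, in any spacetime. Two nodes may produce their outcomes jointly, while the third is correlated with them only through shared variables. These variables may include $s$ and the whole motion, but are independent of the settings. Local hidden-variable models and biseparable quantum states are special cases.

The weight in Eq. (4) is $2\cos\theta_x=\sqrt2\,(-1)^{x_1x_2+x_2x_3+x_1x_3}$. By symmetry and convexity, we may take node 3 to be the separate node, with deterministic outcomes $o_3(x_3)$. Summing over $x_3$ first gives Svetlichny's inequality [13],

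$$
|S|\le\frac{\sqrt2}{8}\cdot2\,\big(|o_3(0)+o_3(1)|+|o_3(0)-o_3(1)|\big)=\frac1{\sqrt2}. \tag{17}
$$

The second alternative is quantum theory in flat spacetime. Equation (12) alone does not exclude it, because a fringe cannot distinguish a positive phase from a negative phase that differs by $2\pi$. The random echo time closes this gap.

*Suppose spacetime is flat, and the clocks, pulses, measurements and phase reference work as described. Let the initial state be arbitrary, and let the world lines be any that obey the conditions of Sec. II. Both may be random, but are independent of $s$ and the settings. Then*

$$
\boxed{\;|S|\le B\equiv\frac1{\omega_0T}+\frac{\alpha\epsilon}{gh}+\frac{2\alpha}{3\omega_0\sqrt{2gh}}+4\xi+25\xi^2,\qquad \xi=\frac{\eta}{\sqrt{\kappa_0}}.\;} \tag{18}
$$

Here $gh=\kappa_0c^2/2$ is simply a parameter of the protocol.

By convexity, it suffices to prove this for one state and one set of world lines. Define

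$$
f=\dot\vartheta=N\omega_c(\kappa_0-\kappa),\qquad F=N\omega_c(\kappa_0+D)\ge\omega_0 .
$$

The true frequency $f$ may fluctuate rapidly. However, it stays close to $F$, and $1/F$ varies slowly. Indeed, Eq. (7) and $\sqrt D/(\kappa_0+D)\le1/(2\sqrt{\kappa_0})$ give

$$
\left|1-\frac fF\right|=\frac{|\kappa+D|}{\kappa_0+D}\le\frac{\alpha\epsilon}{gh}+4\xi+25\xi^2 . \tag{19}
$$

The function $y/(1+y^2)^2$ has maximum $3\sqrt3/16$. Equation (8) therefore gives

$$
\left|\frac{d}{dt}\frac1F\right|\le\frac{4.02\,\alpha\sqrt D}{cN\omega_c(\kappa_0+D)^2}\le\frac{4\alpha}{3\omega_0\sqrt{2gh}} . \tag{20}
$$

We split the integrand of Eq. (15) using $1=f/F+(1-f/F)$. The first part can be integrated by parts, as in van der Corput's lemma [16]:

$$
\int_0^Te^{2i\vartheta}ds=\left[\frac{e^{2i\vartheta}}{2iF}\right]_0^T-\frac1{2i}\int_0^Te^{2i\vartheta}\,\frac{d}{ds}\frac1F\,ds+\int_0^Te^{2i\vartheta}\left(1-\frac fF\right)ds .
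$$

The boundary term has modulus at most $1/\omega_0$. The two integrals are bounded by Eqs. (20) and (19). Dividing by $T$ and using $|V|\le1$ proves Eq. (18).

The first term of $B$ describes the finite frequency resolution, and the second describes misalignment. The third limits what a burst of motion can gain by slipping the phase. The remainder is negligible, since $\xi\simeq(\alpha/g)\sqrt{gR}/c\approx3\times10^{-5}$.

**Whenever $B\le1/\sqrt2$, a score $S>1/\sqrt2$ excludes both alternatives and every mixture of them.** Quantum theory on Earth predicts such a score whenever $\mathrm{Re}\,V>1/\sqrt2$.

The required time is close to optimal. When the other terms of $B$ are small, we need $\omega_0T\simeq\sqrt2$. Now take any protocol with the same resources, and any observable $\hat S$ of norm one whose mean on Earth is 1. The measurement operator $(1+\hat S)/2$ then has probability at least $\cos^2\mathcal A$ in the flat model of Sec. IV. The flat mean of $\hat S$ is thus at least $\cos2\mathcal A$. By Eq. (16), lowering it to $1/\sqrt2$ requires $\omega_0T\ge\pi/4$. Our time exceeds this limit by a factor of about 1.8.

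Table I evaluates these formulas for $N=1$ and the ytterbium frequency $\omega_c/2\pi=518$ THz.

| | Vertical W state [5] | Horizontal line | Horizontal line |
|---|---|---|---|
| Node spacing $d$ | 1 km | 10 km | 30 km |
| Elevation range | 2 km | 7.8 m | 71 m |
| Curvature signal | 0.018 Hz | 0.89 Hz | 8.0 Hz |
| Evolution time $T$ | up to 500 s | 0.5 s | 0.05 s |
| Clock atoms / Bell pairs | 3 / 6 | 4 / 2 | 4 / 2 |
| Alignment tolerance $\epsilon$ | not specified | 1.5 m | 15 m |
| Flat spacetime | reproduces the signal | $B\approx0.65$ | $B\approx0.62$ |

*Table I. Comparison for $g=9.81\ \mathrm{m/s^2}$, $R=6371$ km and $\alpha=10\ \mathrm{m/s^2}$. At 10 km, the first three terms of $B$ are 0.359, 0.195 and 0.096.*

Take $T_2=30$ s, the scale reported for strontium tweezer clocks [17]. Decoherence then leaves a visibility of 0.94 in the 10 km example. A violation requires the remaining contrast from preparation, the echo and readout to exceed 0.76. Increasing $N$ at fixed $\omega_0T$ shortens the shot and reduces the third term of $B$, both in proportion to $1/N$. It leaves the damping factor unchanged.

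The test also applies to a finite run. Under either alternative, a shot scores $+\sqrt2$ with probability $\frac12+S/(2\sqrt2)\le\frac34$. With fresh random choices, this holds even conditional on all earlier shots. Iterating the exponential-moment bound, the probability that a fraction $q>3/4$ or more of $K$ shots is positive is at most

$$
\exp\left\{-K\left[q\ln\frac{4q}{3}+(1-q)\ln\big(4(1-q)\big)\right]\right\}. \tag{21}
$$

An observed fraction $q=0.8$ corresponds to $S\approx0.85$. With $K=2200$, Eq. (21) is about $2\times10^{-7}$. At 10 km this takes 18 minutes of interrogation, excluding preparation and readout.

## VI. Concluding discussion

We have given a distributed-clock observable whose predicted value requires both spacetime curvature and genuine tripartite nonlocality. The horizontal geometry gives the curvature phase a sign that motion in flat spacetime cannot supply. The random echo turns this sign into a bound on a Bell score. The protocol needs neither kilometre-scale elevation nor a joint readout.

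The two conclusions rest on different assumptions. Equation (17) is device independent, provided the nodes cannot communicate during measurement. Enforcing this by spacelike separation at 10 km leaves 33 μs for the choice of setting and the readout. Equation (18) relies on trusted clocks, operations and time transfer, and treats the world lines as classical. Neither tests whether gravity itself is quantized.

Our geometric derivation uses light in vacuum. Refraction and pointing errors must be included in $\epsilon$, and deviations of real links from radar time must be bounded separately. If link errors and atomic frequency shifts change the effective $\kappa$ by at most $\delta$, then Eq. (19), and hence $B$, increases by at most $\delta/\kappa_0$. In the 10 km example $\kappa_0=1.7\times10^{-15}$, so $\delta=10^{-17}$ adds 0.006. A full error budget for a specific site and link remains to be made.
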